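\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb, hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Bb{\mathcal B}
\newcommand\Ee{\mathcal E}
\newcommand\Kk{\mathcal K}
\newcommand\Mm{\mathcal M}
\newcommand\Oo{\mathcal O}
\newcommand\CAR{M_{2^\infty}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\id{\operatorname{id}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Tr{\operatorname{Tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\title[Models for all Kirchberg algebras]
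{Kirchberg algebras associated to finite symmetries of $\Oo_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the dihedral group of order $12$. We show that every stable
Kirchberg algebra is a crossed product of the stabilised CAR algebra by
$\ZZ \times G$, and that every unital Kirchberg algebra is the fixed-point
algebra of an outer action of $G$ on $\Oo_2$ which commutes with the gauge
action. The universal coefficient theorem is not assumed. We also determine
which finite groups can play the role of $G$: they are exactly those
containing a rational element whose order is not a prime power.
\end{abstract}

\maketitle

\section{Introduction}

A Kirchberg algebra is a separable, nuclear, simple and purely infinite
$C^*$-algebra. The prototype is the Cuntz algebra $\Oo_2$, which has been
studied from the outset through the decomposition
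$\Oo_2 \otimes \Kk \cong (\CAR \otimes \Kk) \rtimes \ZZ$ \cite{Cuntz}.
Kirchberg and Phillips classified Kirchberg algebras by $KK$-theory
\cite{Phillips}. For those which satisfy the universal coefficient theorem
(UCT) of \cite{RS}, the invariant reduces to $K$-theory. Whether they all
satisfy the UCT is a central open problem \cite[Section~3]{STW}.

Much work has gone into describing general Kirchberg algebras in a way that
resembles the prototype. Crossed products of AF algebras by $\ZZ$ give many
examples \cite{Rordam}, but their $K_1$-groups are torsion-free. Spielberg
\cite{Spielberg} and Katsura \cite{Katsura} reached all pairs of countable
$K$-groups by generalising directed graphs. Brownlowe, Sims and Vittadello
\cite{BSV} sought to view Spielberg's algebras as crossed products of AF
algebras. To this end they introduced $P$-graphs, and showed that every UCT
Kirchberg algebra is Morita equivalent to a co-universal algebra graded by
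$\ZZ^2 * \ZZ$ with an AF core. Recent models use group actions and principal
groupoids \cite{BK, ES, Wu}. Each of these constructions starts from a pair of
$K$-groups, and so applies only within the UCT class. The restriction is built
into the methods, because a nuclear $C^*$-algebra with a Hausdorff \'etale
groupoid model satisfies the UCT \cite{BL, Tu}.

In this paper we give a crossed-product description of \emph{all} Kirchberg
algebras, in which neither the AF algebra nor the group varies. It is enough to
add twelve symmetries to Cuntz's picture. Let $G = S_3 \times \ZZ/2$, the
dihedral group of order $12$. Our main result, Theorem~\ref{thm:main}, shows
that every stable Kirchberg algebra has the form
\[
(\CAR \otimes \Kk) \rtimes (\ZZ \times G)
\]
for an action in which the generator of $\ZZ$ halves the trace. It also shows
that the unital Kirchberg algebras are precisely the fixed-point algebras
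$\Oo_2^G$ of the outer actions of $G$ which commute with the gauge action. In
particular, every unital Kirchberg algebra embeds in $\Oo_2$ with index $12$.
The theorem is sharp: a finite group has these properties if and only if it
contains a rational element whose order is not a prime power, and no group of
order less than $12$ does. The construction also reduces the UCT problem to
automorphisms of order $2$ and $3$ of the CAR algebra
(Corollary~\ref{cor:UCT}), objects whose study goes back to Blackadar
\cite{Blackadar90}. We do not settle the UCT problem, and our models are not
$P$-graph algebras.

The closest earlier work concerns reductions of the UCT problem. Kirchberg
reduced it to crossed products by the circle (see
\cite[23.15.12]{Blackadar}). Building on Izumi's examples \cite{Izumi}, Barlak
and Szab\'o \cite[Section~4]{BS} reduced it to crossed products of $\Oo_2$ by
$\ZZ/2$ and $\ZZ/3$, and in \cite{BS2} they obtained a counterpart for the
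Razak--Jacelon algebra. We take from these arguments the idea of tensoring with
a model action on a $KK$-contractible algebra. The model action of $\ZZ/p$ in
\cite{BS} recovers $p-1$ copies of $A \otimes M_{p^\infty}$ from an algebra
$A$, whereas we need to recover $A$ itself. For the realisation of modules by
finite quantum symmetries of Kirchberg algebras, see \cite{Kitamura}.

The proof has two parts. In Section~\ref{sec:admissible} we find a
$KK$-contractible $G$-algebra whose crossed product is $KK$-equivalent to
$\CC$. The key point is that the trace from a cyclotomic ring of square-free
conductor splits off a copy of $\ZZ$, and that a rational element allows us to
realise this splitting by an equivariant homomorphism. The converse is in the
spirit of the Atiyah--Segal completion theorem \cite{AS}. In
Section~\ref{sec:core} we attach a $KK$-contractible $G$-algebra to the CAR
algebra at each point of one aperiodic orbit of the shift. This does not change
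the isomorphism class of the core, but it does change the crossed product. The
construction is an equivariant version of the point-evaluation limits of
Goodearl \cite{Goodearl} and Dadarlat \cite{Dadarlat}. Because only a single
orbit is used, the crossed product by the shift retains exactly one copy of the
attached algebra.

\section{Preliminaries}\label{sec:prelims}

Throughout, $G$ is a finite group, and a \emph{$G$-algebra} is a separable
$C^*$-algebra with an action of $G$. We identify $K^G_*(Q)$ with
$K_*(Q \rtimes G)$; it is a module over the representation ring $R(G)$. We
write $A \sim B$ for $KK$-equivalence, and $A^+$ for the algebra obtained by
adjoining a new unit to $A$. An action is \emph{outer} if no nontrivial group
element acts by conjugation with a unitary multiplier. If $W$ is a
finite-dimensional unitary representation of $G$, then $G$ acts on $\Bb(W)$ by
conjugation, and we identify $K^G_*(Q \otimes \Bb(W))$ with $K^G_*(Q)$. When $q$
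is the projection onto a $G$-fixed unit vector, this identification is
implemented by the $KK^G$-equivalence $c \mapsto c \otimes q$.

Besides standard $KK$-theory \cite{Blackadar}, we use the following results.
\begin{itemize}
\item[(P1)] Stable Kirchberg algebras which are $KK$-equivalent are isomorphic.
    The same holds for unital Kirchberg algebras if the equivalence preserves
    the class of the unit \cite{Phillips}.
\item[(P2)] The crossed product of a simple $C^*$-algebra by an outer action of
    a discrete amenable group is simple \cite{Kishimoto}. It is purely infinite
    if the original algebra is \cite[Lemma~10]{KK}.
\item[(P3)] A unital simple $C^*$-algebra $A$ is \emph{tracially AF} if, for
    every finite $\mathcal F \subset A$, $\varepsilon > 0$ and nonzero
    $a \in A_+$, there is a finite-dimensional subalgebra $F$ with unit $p$ such
    that $\|[p,x]\| < \varepsilon$ and
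    $\operatorname{dist}(pxp, F) < \varepsilon$ for $x \in \mathcal F$, and
    $1-p$ is equivalent to a projection in $\overline{aAa}$. Such algebras are
    stably finite \cite{Lin01}. Those which are separable, nuclear and satisfy
    the UCT are classified by $(K_0, K_0^+, [1], K_1)$ \cite{Lin04}.
\item[(P4)] Two automorphisms of a stable UHF algebra which scale the trace by
    the same factor $\lambda \neq 1$ are outer conjugate \cite{EEK}.
\end{itemize}

\begin{notation}\label{ntn:Cuntz}
We fix a concrete form of Cuntz's decomposition. Let
\[
\Omega := \{x \in \{0,1\}^\ZZ : x_i = 0 \text{ for all sufficiently negative } i\},
\]
and let $S$ be the shift, $(Sx)_i = x_{i-1}$. For $n \ge 0$ and
$\mu,\nu \in \{0,1\}^{[-n,n]}$, define $\Theta_{\mu,\nu} \in \Bb(\ell^2(\Omega))$
as follows. If $x$ vanishes to the left of $-n$ and agrees with $\nu$ on
$[-n,n]$, then $\Theta_{\mu,\nu}\delta_x = \delta_{x'}$, where $x'$ is obtained
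from $x$ by replacing $\nu$ with $\mu$. Otherwise $\Theta_{\mu,\nu}\delta_x = 0$.
These operators span a full matrix algebra $D_n$. Let $\sigma$ be conjugation by
the unitary $\delta_x \mapsto \delta_{Sx}$. Then
$\sigma^j(D_n) \subset D_{n+|j|}$ and $D_n \subset D_{n+1}$, and
$D := \overline{\bigcup_n D_n} \cong \CAR \otimes \Kk$.

For $x \in \Omega$, let $[x]_m$ be the projection onto the closed span of those
$\delta_y$ with $y_i = x_i$ for all $i \le m$. Then
$\sigma([x]_m) = [Sx]_{m+1}$, so $\sigma$ halves the trace of $D$. If $m \ge 0$
and $x$ vanishes to the left of $-m$, then $[x]_m$ is a minimal projection of
$D_m$. Put $d := [0]_0$. By \cite{Cuntz}, $D \rtimes \ZZ \cong \Oo_2 \otimes \Kk$,
and there is an isomorphism $d(D \rtimes \ZZ)d \cong \Oo_2$ which carries the
dual action to the gauge action.
\end{notation}

Since the UCT is not available, we cannot recognise $KK$-equivalences from
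$K$-theory. We use the following lemma instead.

\begin{lemma}\label{lem:limits}
Let $\phi : P \to Q$ be a $(\ZZ \times G)$-equivariant homomorphism of separable
$C^*$-algebras. Suppose that $P = \overline{\bigcup_k P_k}$ and
$Q = \overline{\bigcup_k Q_k}$ for increasing sequences of $G$-invariant nuclear
subalgebras, and that $\phi$ restricts to $KK^G$-equivalences $P_k \to Q_k$.
Then $\phi$, $\phi \rtimes G$ and $\phi \rtimes (\ZZ \times G)$ are
$KK$-equivalences.
\end{lemma}
\begin{proof}
A homomorphism is a $KK$-equivalence if and only if its mapping cone is
$KK$-equivalent to $0$, and mapping cones commute with these crossed products.
The cone $C$ of $\phi$ is the closure of the union of the cones $C_k$ of the
restrictions. The algebras $C_k$ and $C_k \rtimes G$ are nuclear, and they are
$KK$-equivalent to $0$ by restriction and descent. The Milnor sequence
\cite[Theorem~1.14]{RS} gives $C \sim 0$ and $C \rtimes G \sim 0$. The
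Pimsner--Voiculescu sequence in the first variable \cite[19.6.1]{Blackadar} then
gives $(C \rtimes G) \rtimes \ZZ \sim 0$.
\end{proof}

The next lemma refines a device of Dadarlat \cite{Dadarlat}.

\begin{lemma}\label{lem:RFD}
Let $Q$ be a nuclear $G$-algebra. There is a nuclear, residually
finite-dimensional $G$-algebra $E$ with no nonzero projections such that
$E \sim Q$ and $E \rtimes G \sim Q \rtimes G$.
\end{lemma}
\begin{proof}
The suspension $\Sigma Q$ is quasidiagonal \cite{Voiculescu}, so there is an
embedding $\iota : \Sigma Q \to \prod_n M_{k_n} / \bigoplus_n M_{k_n}$. Let $G$
act on $A_n := C(G, M_{k_n})$ by left translation, and put
$J := \bigoplus_n A_n$. Then $x \mapsto (g \mapsto \iota(g^{-1} \cdot x))$ is an
equivariant embedding of $\Sigma Q$ in $(\prod_n A_n)/J$. Let
$T \subset \prod_n A_n$ be the preimage of its range, and define
\[
E := \{f \in C([0,1], T) : f(0) = 0,\ f(1) \in J\}.
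\]
This algebra is residually finite-dimensional and has no nonzero projections.
There is an equivariant extension
\[
0 \to C_0((0,1]) \otimes J \to E \to \Sigma^2 Q \to 0,
\]
so $E$ is separable and nuclear. This extension and its crossed product by $G$
are semisplit and have contractible ideals. The result follows from Bott
periodicity.
\end{proof}

\section{Admissible groups}\label{sec:admissible}

In this section we decide when a crossed product by $G$ can turn an algebra with
trivial $K$-theory into an algebra with the $K$-theory of $\CC$.

Recall that $g \in G$ is \emph{rational} if it is conjugate to every generator of
$\langle g \rangle$. Equivalently, $\chi(g) \in \ZZ$ for every character $\chi$ of
$G$. Powers of rational elements are rational.

\begin{dfn}
We say that $G$ is \emph{admissible} if it contains a rational element whose
order is divisible by two distinct primes.
\end{dfn}

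\begin{theorem}\label{thm:admissible}
For a finite group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is admissible.
\item For every separable nuclear $C^*$-algebra $A$, there is a nuclear
    $G$-algebra $Q$ such that $Q \sim 0$ and $Q \rtimes G \sim A$.
\item There is a $G$-algebra $Q$ with $K_*(Q) = 0$, $K_0^G(Q) \cong \ZZ$ and
    $K_1^G(Q) = 0$.
\end{enumerate}
\end{theorem}

Taking $A = \CC$ shows that (2) implies (3). The other two implications are the
content of the next two lemmas.

\begin{lemma}\label{lem:model}
If $G$ is admissible, then there is a nuclear $G$-algebra $M$ such that
$M \sim 0$ and $M \rtimes G \sim \CC$.
\end{lemma}
\begin{proof}
After passing to a power, we have a rational element $g$ of order $pq$, where $p$
and $q$ are distinct primes. Put $H := \langle g \rangle \cong \ZZ/p \times \ZZ/q$
and $\zeta := e^{2\pi i/pq}$. We proceed in three steps.

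\smallskip\noindent\textsc{Step 1.} (\emph{Realise $\ZZ[\zeta]$}.) Let
\[
Y_p := \{f \in C([0,1], \Bb(\ell^2(\ZZ/p))) : f(0) = 0 \text{ and } f(1) \text{ is diagonal}\},
\]
with $\ZZ/p$ acting by translation. This is the mapping cone of the inclusion
$C(\ZZ/p) \to \Bb(\ell^2(\ZZ/p))$. On equivariant $K_0$, this inclusion is the map
$\ZZ \to R(\ZZ/p)$ which sends $1$ to the regular representation. So
$K_0^{\ZZ/p}(Y_p) = 0$, and $K_1^{\ZZ/p}(Y_p)$ is the quotient $\ZZ[e^{2\pi i/p}]$
of $R(\ZZ/p)$.

Let $Y := Y_p \otimes Y_q$. The group $H \rtimes \Aut(H)$ acts on $Y$ through
its affine action on $\ell^2(H)$. Let $I := C_0((0,1)^2)$, and let
$\eta : I \to Y$ be given by tensoring with the projection onto the constant
functions in $\ell^2(H)$. The range of $\eta$ is fixed pointwise by
$H \rtimes \Aut(H)$. The K\"unneth formula for the type~I algebra
$Y \rtimes H = (Y_p \rtimes \ZZ/p) \otimes (Y_q \rtimes \ZZ/q)$ shows that
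$K_1^H(Y) = 0$ and $K_0^H(Y) \cong \ZZ[\zeta]$. Under this identification,
$\eta_* : R(H) = K_0^H(I) \to K_0^H(Y)$ is the surjective ring homomorphism which
takes a faithful character $t$ of $H$ to $\zeta$.

Let $\Ind Y$ be the algebra of functions $f : G \to Y$ satisfying
$f(xc) = c^{-1} \cdot f(x)$ for $c \in H$, with $G$ acting by left translation.
Put $X := C_0(\RR^2) \otimes \Ind Y$. Then $K_0^G(X) \cong \ZZ[\zeta]$ and
$K_1^G(X) = 0$.

\smallskip\noindent\textsc{Step 2.} (\emph{Realise the Galois group and the
multiplications}.) Fix $a \in \Aut(H)$. As $g$ is rational, there exists
$h_a \in G$ with $h_a c h_a^{-1} = a(c)$ for all $c \in H$. The formula
$(\theta_a f)(x) := a \cdot f(xh_a)$ defines a $G$-equivariant automorphism of
$\Ind Y$, and hence of $X$. The map $\Ind \eta : C(G/H) \otimes I \to \Ind Y$ is
surjective on $K_0^G$, and it intertwines $\theta_a$ with the automorphism coming
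from $xH \mapsto xh_aH$. As $a$ varies, the latter automorphisms act on
$K^0_G(G/H) = R(H)$ through all of $\Aut(H)$. So the $\theta_a$ induce each Galois
automorphism of $\ZZ[\zeta]$ exactly once.

For $k \in \ZZ$, the equivariant line bundle on $G/H$ determined by $t^k$ is the
range of a $G$-invariant projection $P_k \in C(G/H) \otimes \Bb(\ell^2(G))$. Since
$C(G/H)$ acts on $X$ by central multipliers, $\mu_k(f) := P_k(f \otimes 1)$ defines
an injective equivariant homomorphism $X \to X \otimes \Bb(\ell^2(G))$. It induces
multiplication by $\zeta^k$ on $K_0^G(X)$, and the identity on $K_*(X)$.

A reflection of $\RR^2$ induces $-1$ on both $K_*^G(X)$ and $K_*(X)$. By taking
block-diagonal sums, we can therefore realise any nonzero integer combination of
the maps $\mu_k \circ \theta_a$, simultaneously on $K^G_*$ and on $K_*$, by an
injective equivariant homomorphism $X \to X \otimes \Bb(W)$ for some
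finite-dimensional representation $W$.

\smallskip\noindent\textsc{Step 3.} (\emph{Pass to a limit}.) The $pq$-th
cyclotomic polynomial takes the value $1$ at $1$, so $1 - \zeta$ is a unit of
$\ZZ[\zeta]$. Hence there are integers $m_k$, finitely many of them nonzero, with
$\sum_k m_k = 0$ and $\sum_k m_k \zeta^k = \zeta$. By Step~2 there exists
$\phi : X \to X \otimes \Bb(W)$ which induces
$\sum_a \sum_k m_k (\theta_a)_* (\mu_k)_*$. On $K_*(X)$ this map is zero. On
$K_0^G(X)$ it is $z \mapsto \Tr(\zeta z)$, where $\Tr : \ZZ[\zeta] \to \ZZ$ is the
field trace. Since $\Tr(\zeta) = (-1)(-1) = 1$, it is an idempotent with range
$\ZZ$.

Let $M := \varinjlim (X \otimes \Bb(W)^{\otimes n}, \phi \otimes \id)$. Then
$K_*(M) = 0$, $K_0^G(M) \cong \ZZ$ and $K_1^G(M) = 0$. Both $M$ and $M \rtimes G$
are inductive limits of separable type~I algebras, so they are nuclear and satisfy
the UCT. Thus $M \sim 0$ and $M \rtimes G \sim \CC$.
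\end{proof}

\begin{lemma}\label{lem:necessity}
Suppose that $Q$ is a $G$-algebra with $K_*(Q) = 0$, $K_0^G(Q) \cong \ZZ$ and
$K_1^G(Q) = 0$. Then $G$ is admissible.
\end{lemma}
\begin{proof}
The ring $R(G)$ acts on $K_0^G(Q)$ through a unital homomorphism $R(G) \to \ZZ$.
Every such homomorphism is evaluation of characters at some $g \in G$, and $g$ is
then rational. Suppose for contradiction that the order of $g$ is a power of a
prime $p$ (we allow $g = 1$). Then $\chi(g) \equiv \chi(1) \pmod p$ for all
$\chi \in R(G)$. So the localisation of $K_0^G(Q)$ at the maximal ideal
$\mathfrak m := \{\chi : p \mid \chi(1)\}$ is nonzero.

Fix a faithful unitary representation $\rho$ of $G$ on $\CC^m$. For
$0 \le j \le m$, let $Z_j$ be the $G$-manifold of orthonormal $j$-frames in
$\CC^m$, and put $N_j := K^G_*(Q \otimes C(Z_j))$. For $j < m$, the space $Z_{j+1}$
is the sphere bundle of the $G$-vector bundle $\Ee_j \to Z_j$ whose fibre is the
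orthogonal complement of the frame. The class of $\Ee_j$ is the image of
$\rho - j \in R(G)$. So its Euler class is the image of
\[
x_j := \sum_{i=0}^{m-j} (-1)^i \lambda^i(\bar\rho - j) \in R(G).
\]
This element has virtual dimension $0$, and so belongs to $\mathfrak m$. The
equivariant Thom isomorphism \cite[Section~5]{Kasparov} gives an exact Gysin
sequence of $R(G)$-modules
\[
\cdots \to N_j \xrightarrow{\ x_j\ } N_j \to N_{j+1} \to N_j \to \cdots .
\]
By induction, each $N_j$ is finitely generated. If $(N_j)_{\mathfrak m} \neq 0$,
then $(N_j / x_j N_j)_{\mathfrak m} \neq 0$ by Nakayama's lemma, and so
$(N_{j+1})_{\mathfrak m} \neq 0$. As $N_0 = K_*^G(Q)$, we deduce that $N_m \neq 0$.

However, $G$ acts freely on $Z_m = U(m)$. Lifting a triangulation of $Z_m/G$
decomposes $Z_m$ into finitely many cells $G \times \RR^k$, and
$K_*^G(Q \otimes C_0(G \times \RR^k)) \cong K_{*+k}(Q) = 0$. So $N_m = 0$, which is
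a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:admissible}]
Lemma~\ref{lem:necessity} shows that (3) implies (1). Suppose that (1) holds, and
let $M$ be as in Lemma~\ref{lem:model}. Given $A$, put $Q := A \otimes M$, with $G$
acting trivially on $A$. Then $Q \sim 0$ and
$Q \rtimes G = A \otimes (M \rtimes G) \sim A$.
\end{proof}

\section{The core associated to a contractible $G$-algebra}\label{sec:core}

In this section $G$ is any finite group. We show that every nuclear
$KK$-contractible $G$-algebra can be incorporated in the core of $\Oo_2$.

\begin{theorem}\label{thm:core}
Let $Q$ be a nuclear $G$-algebra with $Q \sim 0$. There are an outer action of
$\ZZ \times G$ on a $C^*$-algebra $B \cong \CAR \otimes \Kk$, in which the
generator of $\ZZ$ halves the trace, and a nonzero $G$-invariant projection
$e \in B$, such that:
\begin{enumerate}
\item $B \rtimes (\ZZ \times G) \sim Q \rtimes G$;
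\item $Q \rtimes G$ is a direct summand of $B \rtimes G$ in the Kasparov
    category; and
\item every element of $K_0^G(B \rtimes \ZZ)$ is the class of a $G$-invariant
    projection $f \in B$ with $[f] = [e]$ in $K_0(B)$.
\end{enumerate}
\end{theorem}

We first construct $B$, then compute its $KK$-class, and finally identify it.

\subsection{The construction}

Let $E$ be the algebra obtained from $Q$ in Lemma~\ref{lem:RFD}, so that
$E \sim 0$. Choose possibly degenerate covariant representations $(\pi_k, w_k)$ of
$(E,G)$ on finite-dimensional Hilbert spaces $V_k$, $k \ge 1$, such that for every
$k$:
\begin{itemize}
\item[(V1)] $\bigoplus_{l \ge k} \pi_l$ is faithful;
\item[(V2)] $\dim V_k$ is a power of $2$, $w_k$ contains the regular
    representation, and the normalised trace satisfies $|\tr w_k(g)| \le 1/2$ for
    $g \neq 1$; and
\item[(V3)] there is a $G$-fixed unit vector in $V_k$ which is annihilated by
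    $\pi_k(E)$.
\end{itemize}
To obtain these, list a countable separating family of nonzero finite-dimensional
representations of $E$, repeating each one infinitely often, and induce them to
covariant representations. The resulting representations of $G$ are multiples of
the regular representation. Now add summands on which $E$ acts as zero: further
copies of the regular representation, and between $1$ and $|G|$ copies of the
trivial representation, so that the dimension becomes a power of $2$ which is at
least $2|G|$. Write $p_k$ for the projection onto the vector in~(V3).

Let $U := \bigotimes_{k \ge 1} \Bb(V_k) \cong \CAR$, with the action
$\bigotimes_k \Ad w_k$ of $G$. Let $U_k$ be the product of the first $k$ factors,
with $U_0 = \CC$. We regard each $\Bb(V_k)$ as a subalgebra of $U$. Let $U''$ be
the weak closure of $U$ in its tracial representation. We work in the von Neumann
algebra
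\[
\Mm := \Bb(\ell^2(\Omega)) \mathbin{\overline\otimes} U'',
\]
on which $\ZZ$ acts by $\sigma$ in the first factor and $G$ acts in the second. Put
$B^0 := D \otimes U \subset \Mm$.

Fix $z \in \Omega$ which vanishes on $(-\infty, 0]$ and is not eventually periodic.
Define integers $n_1 < m_1 < n_2 < m_2 < \cdots$ as follows. Let $n_1 := 1$. Given
$n_k$, choose $m_k > n_k + k$ so large that
\begin{equation}\label{eq:separation}
\text{the sequences $S^j z$, $|j| \le k$, have distinct restrictions to $(n_k, m_k - k]$,}
\end{equation}
and put $n_{k+1} := m_k + k + 1$. Let $d_k := [z]_{m_k} \in D_{m_k}$. Then
\begin{equation}\label{eq:location}
\sigma^j(d_l) \in D_{n_{k+1}} \quad\text{whenever $l \le k$ and $|j| \le k+1$.}
\end{equation}

For $k \ge 1$ and $c \in E$, define
\[
\iota_k(c) := \sum_{l \ge k} d_l \otimes p_k p_{k+1} \cdots p_{l-1} \pi_l(c) \in \Mm.
\]
The $l$-th term lies under $1 \otimes p_k \cdots p_{l-1}(1 - p_l)$, and these
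projections are mutually orthogonal. So the sum converges strongly, and
$\iota_k : E \to \Mm$ is a $G$-equivariant homomorphism. It is injective by~(V1),
and its range commutes with $1 \otimes U_{k-1}$. By definition,
\begin{equation}\label{eq:recursion}
\iota_k(c) = d_k \otimes \pi_k(c) + (1 \otimes p_k)\iota_{k+1}(c).
\end{equation}
Put $F_k := D_{n_k} \otimes U_{k-1}$, write $1_k$ for its unit, and define
\[
B_k := C^*\Big(F_k \cup \bigcup_{|j| \le k} \sigma^j\iota_k(E)\Big).
\]
Let $E_k := \bigoplus_{|j| \le k} E$. For $c \in E$, write $c_j$ for the copy of $c$
in the $j$-th summand.

\begin{lemma}\label{lem:stages}
Fix $k \ge 1$.
\begin{enumerate}
\item There is a $G$-equivariant isomorphism $B_k \cong F_k \otimes E_k^+$ which
    takes $x \in F_k$ to $x \otimes 1$, and takes $\sigma^j\iota_k(c)$ to
    $([S^jz]_{n_k} \otimes 1) \otimes c_j$ for $|j| \le k$.
\item We have $\sigma^i(B_k) \subset B_{k+1}$ for $|i| \le 1$.
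\item For $|j| \le k$, let
    $q_{j,k} := [S^jz]_{n_k} \otimes p_1 \cdots p_{k-1} \in F_k$. There is an
    equivariant homomorphism $h_{j,k} : E \to F_k$ such that, under the
    isomorphism of~\textup{(1)},
    \begin{equation}\label{eq:head and tail}
    \sigma^j\iota_1(c) = h_{j,k}(c) \otimes 1 + q_{j,k} \otimes c_j,
    \end{equation}
    and the two homomorphisms on the right have orthogonal ranges.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)~Fix $|j| \le k$, and let $\nu$ be the restriction of $S^jz$ to $[-n_k, n_k]$.
Since $n_k \ge k$, the sequence $S^jz$ vanishes to the left of $-n_k$, so
$[S^jz]_{n_k} = \Theta_{\nu,\nu}$. For $l \ge k$ we have
\begin{equation}\label{eq:domination}
\sigma^j(d_l) = [S^jz]_{m_l + j} \le [S^jz]_{m_k - k} \le \Theta_{\nu,\nu}.
\end{equation}
Hence
\[
\kappa_j(c) := \sum_{\mu} (\Theta_{\mu,\nu} \otimes 1)\,\sigma^j\iota_k(c)\,(\Theta_{\nu,\mu} \otimes 1)
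\]
defines an injective equivariant homomorphism $\kappa_j : E \to B_k$. Its range
lies under $1_k$ and commutes with $F_k$, and
$\sigma^j\iota_k(c) = (\Theta_{\nu,\nu} \otimes 1)\kappa_j(c)$. The
$\Theta_{\mu,\nu}$ do not alter coordinates to the right of $n_k$. So
\eqref{eq:domination} shows that $\kappa_j(E)$ is supported on the sequences which
agree with $S^jz$ on $(n_k, m_k - k]$. By~\eqref{eq:separation}, the $\kappa_j$
therefore have orthogonal ranges, and they combine to give an embedding of $E_k$ in
the relative commutant of $F_k$. Its range does not contain $1_k$, because $E_k$
has no nonzero projections. As $F_k$ is a full matrix algebra, (1) follows.

(2)~For $|i| \le 1$ we have $\sigma^i(F_k) \subset F_{k+1}$. For $|j| \le k+1$,
applying $\sigma^j$ to~\eqref{eq:recursion} and using~\eqref{eq:location} shows
that $\sigma^j\iota_k(E) \subset B_{k+1}$.

(3)~Iterating~\eqref{eq:recursion} gives~\eqref{eq:head and tail} with
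\[
h_{j,k}(c) := \sum_{l < k} \sigma^j(d_l) \otimes p_1 \cdots p_{l-1}\pi_l(c).
\]
This belongs to $F_k$ by~\eqref{eq:location}, and it is orthogonal to
$1 \otimes p_1 \cdots p_{k-1}$.
\end{proof}

We define
\[
B := \overline{\textstyle\bigcup_k B_k} \qquad\text{and}\qquad e := d \otimes 1 \in F_1.
\]
By Lemma~\ref{lem:stages}, $B$ is a separable nuclear $C^*$-algebra which is
invariant under $\ZZ \times G$. It contains $B^0$, and the projections
$1_k \in B^0$ form an approximate identity for $B$.

\subsection{The $KK$-class of the core}

\begin{lemma}\label{lem:KK}
The inclusion $B^0 \to B$ and the homomorphism
$E \rtimes G \to B \rtimes (\ZZ \times G)$ induced by $\iota_1$ are
$KK$-equivalences. Moreover,
\[
B \rtimes G \sim (B^0 \rtimes G) \oplus c_0(\ZZ, E \rtimes G).
\]
\end{lemma}
\begin{proof}
Let $L := \ell^2(\ZZ \sqcup \{*\})$, and let $r_j$ be the projection onto
$\CC\delta_j$. Let $\ZZ$ act on $L$ and on $c_0(\ZZ, E)$ by translation, fixing
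$*$, and let $G$ act trivially on $L$. Define
\[
\Phi : B^0 \oplus c_0(\ZZ, E) \to B \otimes \Kk(L), \qquad
\Phi(b, c) := b \otimes r_* + \sum_{j \in \ZZ} \sigma^j\iota_1(c(j)) \otimes r_j.
\]
This is a $(\ZZ \times G)$-equivariant homomorphism, and it takes $F_k \oplus E_k$
into $B_k \otimes \Kk(L)$.

We claim that each of these restrictions is a $KK^G$-equivalence. Let
$\alpha : F_k \to B_k$ be the inclusion, and define $\beta : E_k \to B_k$ by
$\beta(c_j) := q_{j,k} \otimes c_j$. The equivariant extension
\[
0 \to F_k \otimes E_k \to B_k \to F_k \to 0
\]
is split by $\alpha$. Each $q_{j,k}$ is a minimal projection of $F_k$ onto a
$G$-fixed vector, so $\beta$ is a $KK^G$-equivalence from $E_k$ to the ideal. Thus
$([\alpha], [\beta])$ is an invertible element of $KK^G(F_k \oplus E_k, B_k)$.
By~\eqref{eq:head and tail}, the class of the restriction of $\Phi$ is
$([\alpha], [\beta] + [\alpha] \circ h)$, where $h \in KK^G(E_k, F_k)$ is given by
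the $h_{j,k}$. It differs from $([\alpha], [\beta])$ by a unipotent automorphism of
$F_k \oplus E_k$, and this proves the claim.

By Lemma~\ref{lem:limits}, $\Phi$, $\Phi \rtimes G$ and
$\Phi \rtimes (\ZZ \times G)$ are $KK$-equivalences. The first gives the statement
about $B^0$, because $c_0(\ZZ, E) \sim 0$. The second gives the displayed formula.
For the third, note that the action of $\ZZ$ on $\Kk(L)$ is inner, so the codomain
is $(B \rtimes (\ZZ \times G)) \otimes \Kk(L)$. In the domain,
\begin{equation}\label{eq:scalar part}
B^0 \rtimes (\ZZ \times G) = (D \rtimes \ZZ) \otimes (U \rtimes G) \sim 0,
\end{equation}
and $c_0(\ZZ, E) \rtimes (\ZZ \times G) \cong \Kk \otimes (E \rtimes G)$. The
summand $j = 0$ gives a full corner $E \rtimes G$ of the latter algebra, and on
this corner the map is induced by $\iota_1 \otimes r_0$.
\end{proof}

\subsection{Identification of the core}

For $l \ge k$, let $t_{k,l} := 1 \otimes p_k \cdots p_l \in \Mm$. This projection
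commutes with $F_k$. It annihilates the terms of $\sigma^j\iota_k(c)$ with index at
most $l$, and acts as the identity on the others. So $t_{k,l}$ commutes with $B_k$,
and by~\eqref{eq:location} the formula
\[
\psi_{k,l}(b) := (1 - t_{k,l})b
\]
defines a homomorphism $\psi_{k,l} : B_k \to F_{l+1}$. The trace of
$p_k \cdots p_l$ tends to $0$ as $l \to \infty$, so $t_{k,l} \to 0$ strongly.
Hence
\begin{equation}\label{eq:norming}
\lim_{l \to \infty} \|\psi_{k,l}(b)\| = \|b\| \quad\text{for all } b \in B_k.
\end{equation}

\begin{lemma}\label{lem:CAR}
We have $eBe \cong \CAR$ and $B \cong \CAR \otimes \Kk$, and $\sigma$ halves the
trace of $B$.
\end{lemma}
\begin{proof}
A nonzero ideal of $B$ contains a nonzero element $b$ of some $B_k$. It then
contains $\psi_{k,l}(b) = ((1 - t_{k,l})1_k)b \in B^0$, which is nonzero for large
$l$ by~\eqref{eq:norming}. Since $B^0$ is simple and contains an approximate
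identity for $B$, it follows that $B$ is simple.

We claim that $eBe$ is tracially AF. Fix a positive $a \in eBe$ of norm $1$. It
suffices to consider a finite subset $\mathcal F$ of $eB_ke$, where $k$ is so large
that there is a positive $a' \in eB_ke$ with $\|a - a'\| < 1/8$.
By~\eqref{eq:norming}, there exists $l_0$ with $\|\psi_{k,l_0}(a')\| > 3/4$. Let
$q \in eB^0e$ be the spectral projection of $\psi_{k,l_0}(a')$ for its largest
eigenvalue. Then $qa'q \ge 3q/4$, and so $qaq \ge q/2$. Hence $q$ is equivalent to
a projection in $\overline{aBa}$.

For large $l$, the projection $t_{k,l}e$ has smaller trace than $q$ in the UHF
algebra $eB^0e$, and so is equivalent to a subprojection of $q$. The complementary
projection $p := (1 - t_{k,l})e$ commutes with $\mathcal F$, and $p\mathcal Fp$ is
contained in the finite-dimensional algebra $pF_{l+1}p$. This proves the claim.

By Lemma~\ref{lem:KK}, the inclusion of $eB^0e \cong \CAR$ in $eBe$ is a
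$KK$-equivalence. So $eBe$ satisfies the UCT, $K_1(eBe) = 0$, and the inclusion
induces a positive group isomorphism $\ZZ[1/2] \to K_0(eBe)$. This is an order
isomorphism, because $\ZZ[1/2]$ is totally ordered and $eBe$ is stably finite.
Now~(P3) gives $eBe \cong \CAR$. As $B^0$ is a stable nondegenerate subalgebra of
$B$, the algebra $B$ is stable, and so $B \cong \CAR \otimes \Kk$. Its trace
restricts to that of $B^0$, which is halved by $\sigma$.
\end{proof}

\begin{lemma}\label{lem:outer}
The action of $\ZZ \times G$ on $B$ is outer.
\end{lemma}
\begin{proof}
If $n \neq 0$, then $(n,g)$ scales the trace nontrivially and so is not inner.
Suppose that some $g \in G \setminus \{1\}$ acts by an inner automorphism. Since
$e$ is invariant, $g$ acts on $eBe$ as $\Ad v$ for a unitary $v \in eBe$. Let
$\tau$ be the tracial state of $eBe$, and $\|\cdot\|_2$ the associated norm. For
$b \in eB_ke$ we have
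\[
\|b - \psi_{k,l}(b)\|_2 \le \|b\|\,\tau(t_{k,l}e)^{1/2} \to 0
    \quad\text{as } l \to \infty.
\]
So $v$ lies in the $\|\cdot\|_2$-closure of $\bigcup_k eF_ke$. For $l \ge k$, the
algebra $d \otimes \Bb(V_l)$ commutes with $eF_ke$. It follows that
\[
\sup\{\|w_l(g)uw_l(g)^* - u\|_2 : u \in \Bb(V_l) \text{ is unitary}\} \to 0
    \quad\text{as } l \to \infty.
\]
But integration against Haar measure gives
\[
\int \|w_l(g)uw_l(g)^* - u\|_2^2\,du = 2 - 2|\tr w_l(g)|^2,
\]
and this is at least $3/2$ by~(V2), which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Since $E \rtimes G \sim Q \rtimes G$, Lemmas~\ref{lem:KK}, \ref{lem:CAR}
and~\ref{lem:outer} establish everything except~(3). By Lemma~\ref{lem:KK}, every
element of $K_0^G(B \rtimes \ZZ)$ has the form $(\iota_1)_*\xi$ with
$\xi \in K_0^G(E)$. Write $\xi = [P] - [P_0]$, where $W$ is a finite-dimensional
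representation of $G$, $P \in \Bb(W) \otimes E^+$ is an invariant projection, and
$P_0$ is its scalar part. By~(V2), $W$ embeds in
$V_1 \otimes \cdots \otimes V_{k-1}$ for some $k$. Using the summand $j = 0$ of
$E_k$, we may therefore regard $P$ and $P_0$ as elements of
$U_{k-1} \otimes E_k^+$.

Choose minimal projections $a \le d$ and $a' \perp d$ in $D_{n_k}$, and put
\[
f := e - a \otimes P_0 + a' \otimes P \in D_{n_k} \otimes U_{k-1} \otimes E_k^+ \cong B_k.
\]
This is a $G$-invariant projection. The class $[f] - [e] \in K_0^G(B_k)$ is the
image of $\xi$ under $c \mapsto q_{0,k} \otimes c_0$. Since $K_0(E) = 0$, it
follows that $[f] = [e]$ in $K_0(B)$. By~\eqref{eq:head and tail}, it also follows
that
\[
[f] = [e] + (\iota_1)_*\xi - (h_{0,k})_*\xi \quad\text{in } K_0^G(B).
\]
The classes $[e]$ and $(h_{0,k})_*\xi$ come from $B^0$, so they vanish in
$K_0^G(B \rtimes \ZZ)$ by~\eqref{eq:scalar part}. Thus $[f] = (\iota_1)_*\xi$ in
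that group.
\end{proof}

\section{The crossed products and fixed-point algebras}\label{sec:main}

Combining Theorems~\ref{thm:admissible} and~\ref{thm:core} gives our main result.
We stress that the Kirchberg algebras in it are not required to satisfy the UCT.

\begin{theorem}\label{thm:main}
For a finite group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ contains a rational element whose order is divisible by two distinct
    primes.
\item Every stable Kirchberg algebra is isomorphic to
    $(\CAR \otimes \Kk) \rtimes (\ZZ \times G)$ for some outer action in which the
    generator of $\ZZ$ halves the trace.
\item Every unital Kirchberg algebra is isomorphic to $\Oo_2^G$ for some outer
    action of $G$ on $\Oo_2$ which commutes with the gauge action.
\item $\Oo_\infty \otimes \Kk$ is isomorphic to $(\Oo_2 \otimes \Kk) \rtimes G$ for
    some action of $G$.
\end{enumerate}
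These conditions hold for the dihedral group of order $12$.
\end{theorem}
\begin{proof}
Suppose that (1) holds, and let $A$ be a Kirchberg algebra. By
Theorem~\ref{thm:admissible}, there is a nuclear $G$-algebra $Q$ with $Q \sim 0$
and $Q \rtimes G \sim A$. Let $B$ and $e$ be as in Theorem~\ref{thm:core}, and put
$\Oo := B \rtimes \ZZ$. Then $\Oo \rtimes G \sim A$.

By~(P4), there is an isomorphism $\gamma : B \to D$ such that
$\gamma\sigma\gamma^{-1}$ is an inner perturbation of $\sigma$. On $K_0$, the map
$\gamma$ is an order automorphism of $\ZZ[1/2]$, that is, multiplication by a power
of $2$. After composing with a power of $\sigma$, we may therefore assume that
$[\gamma(e)] = [d]$. The map $\gamma$ extends to an isomorphism
$\Oo \cong D \rtimes \ZZ \cong \Oo_2 \otimes \Kk$ which intertwines the dual
actions.

The action of $G$ on $\Oo$ commutes with the dual action. We claim that it is
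outer. Indeed, $\Oo \rtimes H = B \rtimes (\ZZ \times H)$ is simple for each
subgroup $H \le G$, by~(P2). If $g \neq 1$ acted by an inner automorphism, then
since $\Oo$ is simple we could rescale the implementing unitary to obtain a
representation of $\langle g \rangle$. This would give
$\Oo \rtimes \langle g \rangle \cong \Oo \otimes C^*(\langle g \rangle)$, which is
not simple. This proves the claim.

By~(P2) again, $\Oo \rtimes G$ is a Kirchberg algebra. It is stable because it
contains $B$ as a nondegenerate subalgebra. If $A$ is stable, then (P1) gives
$A \cong \Oo \rtimes G = B \rtimes (\ZZ \times G)$. This proves~(2).

Now suppose that $A$ is unital. By Theorem~\ref{thm:core}(3), there is a
$G$-invariant projection $f \in B$ with $[f] = [e]$ in $K_0(B)$, whose class in
$K_0^G(\Oo)$ corresponds to $[1_A]$ under the equivalence $\Oo \rtimes G \sim A$.
The projections $\gamma(f)$ and $d$ are equivalent in the AF algebra $D$. So there
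is an isomorphism $f\Oo f \cong d(D \rtimes \ZZ)d \cong \Oo_2$ which carries the
dual action to the gauge action. The action of $G$ on $f\Oo f$ commutes with the
dual action. It is outer by the argument above, since each
$f\Oo f \rtimes H = f(\Oo \rtimes H)f$ is simple.

Let $p_G$ be the average of the canonical unitary multipliers of $\Oo \rtimes G$.
Then $x \mapsto xp_G$ identifies $(f\Oo f)^G$ with the full corner of
$\Oo \rtimes G$ determined by $fp_G$, and $[fp_G]$ is the class of $f$ in
$K_0^G(\Oo)$. So $(f\Oo f)^G$ is a unital Kirchberg algebra which is
$KK$-equivalent to $A$ by an equivalence preserving the class of the unit.
By~(P1), it is isomorphic to $A$. This proves~(3).

Next, (2) implies (4): by~(P4), the crossed product by $\ZZ$ in~(2) is
$\Oo_2 \otimes \Kk$. Also (3) implies (4), because for an outer action $\Oo_2^G$ is
a full corner of $\Oo_2 \rtimes G$. Theorem~\ref{thm:admissible} shows that (4)
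implies (1).

Finally, a rotation of order $6$ in the dihedral group of order $12$ is conjugate
to its inverse, and so is rational.
\end{proof}

The theorem gives every Kirchberg algebra a presentation of Cuntz--Krieger type in
which the universal and co-universal algebras of \cite{BSV} have a common
analogue: all nonzero representations of the relations generate the same algebra.
We identify $\CAR$ with the fixed-point algebra of the gauge action on
$\Oo_2 = C^*(s_1, s_2)$.

\begin{cor}\label{cor:presentation}
Let $G$ be the dihedral group of order $12$, and let $A$ be a Kirchberg algebra.
There are unitaries $u_g \in \CAR$, $g \in G$, such that $A$ is Morita equivalent
to the universal $C^*$-algebra generated by Cuntz isometries $s_1, s_2$ and a
unitary representation $v$ of $G$ subject to
\[
v_g s_i = u_g s_i v_g \qquad (g \in G,\ i = 1,2).
\]
Every nonzero representation of these relations is faithful on the universal
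algebra.
\end{cor}
\begin{proof}
Passing to a corner, we may assume that $A$ is unital. Let $\alpha$ be an action as
in Theorem~\ref{thm:main}(3), and put $u_g := \sum_i \alpha_g(s_i)s_i^*$. This
unitary is gauge-invariant and satisfies $\alpha_g(s_i) = u_gs_i$. So the universal
algebra is $\Oo_2 \rtimes_\alpha G$, which is simple and contains $A$ as a corner.
\end{proof}

Theorem~\ref{thm:core} applies to every finite group, and for cyclic groups it has
the following consequence.

\begin{cor}\label{cor:UCT}
All separable nuclear $C^*$-algebras satisfy the UCT if and only if
$\CAR \rtimes \ZZ/p$ satisfies the UCT for $p = 2,3$ and every action of $\ZZ/p$ on
$\CAR$.
\end{cor}
\begin{proof}
One implication is clear. For the other, by \cite[Theorem~4.17]{BS} it is enough
to show that $\Oo_2 \rtimes G$ satisfies the UCT for every action of $G = \ZZ/2$ or
$G = \ZZ/3$. Apply Theorem~\ref{thm:core} with $Q = \Oo_2$. Then $\Oo_2 \rtimes G$
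is a direct summand of $B \rtimes G$ in the Kasparov category. The algebra
$B \rtimes G$ has $eBe \rtimes G$ as a full corner, and $eBe \cong \CAR$ by
Lemma~\ref{lem:CAR}. The UCT passes to direct summands.
\end{proof}

\section{Examples}

\begin{example}
Every element of a symmetric group is rational, so $S_n$ is admissible for
$n \ge 5$, as is any finite group containing an admissible subgroup. In an abelian
group, rational elements have order at most $2$, so no abelian group is admissible.
A group of order less than $12$ which contains an element of order divisible by two
primes is cyclic of order $6$ or $10$. So $12$ is the smallest order of a group to
which Theorem~\ref{thm:main} applies. By Lemma~\ref{lem:necessity}, no action of an
abelian group, of a $p$-group or of $S_4$ on $\Oo_2$ has a crossed product with the
$K$-theory of $\Oo_\infty$.
\end{example}

\begin{example}
Let $G$ be admissible, and fix an action on $\Oo_2$ with
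$\Oo_2^G \cong \Oo_\infty$. If $A$ is any $C^*$-algebra with
$A \cong A \otimes \Oo_\infty$, then $A \cong (A \otimes \Oo_2)^G$. For separable
nuclear $A$, a theorem of Kirchberg (see \cite{Gabe}) says that
$A \otimes \Oo_2 \otimes \Kk$ depends only on the primitive ideal space of $A$. So
all separable, nuclear, stable, $\Oo_\infty$-stable algebras with a given primitive
ideal space are fixed-point algebras for actions of $G$ on one and the same
$C^*$-algebra.
\end{example}

\begin{rmk}
The torsion in $\ZZ \times G$ is what allows us to dispense with the UCT. A crossed
product of an AF algebra by a countable torsion-free amenable group satisfies the
UCT, by \cite{HK} and \cite[Section~9]{MN}. Replacing $\ZZ \times G$ by such a
group in Theorem~\ref{thm:main}(2) would therefore prove that every Kirchberg
algebra satisfies the UCT.
\end{rmk}

\end{document}
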